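\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Srel}{S_{rel}}
\newcommand{\Suni}{S^{uni}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Semiclassical entanglement entropy of driven 2D CFT states\\ beyond the short distance expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $O(c^0)$ entanglement entropy of a light scalar primary in a large $c$ CFT under an arbitrary $sl(2,\mathbb R)\times sl(2,\mathbb R)$ drive, without expanding in the size of the interval. We verify the Faulkner-Lewkowycz-Maldacena (FLM) formula exactly in all three dynamical phases, for every interval and every stroboscopic time. The perturbed area reduces to one explicit integral. For the bulk entanglement entropy, whose replica sum has no known continuation, we prove two-sided bounds. In every one-particle state it differs from the vacuum value by an amount between $1-\log3$ and $1$. When the boost energy is broadly distributed, this difference tends to the binary entropy of the sign of the boost energy. This fixes the late time entropy, including its constant term. In the heating phase the entropy grows exponentially if the interval contains exactly one of the two energy peaks, and decays if it contains both or neither. For a holomorphic drive it saturates. The upper bound holds in every unitary CFT, and large $c$ theories attain it at late times.
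\end{abstract}

\section{Introduction}

In holography, the entanglement entropy of a boundary region $A$ is computed by an extremal surface $\gamma_A$ in the bulk \cite{RT,HRT,EW}. The first quantum correction is the entropy of the bulk fields in the region $\Sigma_A$ between $\gamma_A$ and $A$ \cite{FLM}. After subtracting vacuum values, this FLM formula reads
\begin{equation}\label{FLM}
\delta S(A)=\frac{\delta\mathrm{Area}(\gamma_A)}{4G_N}+\delta S_{bulk}(\Sigma_A)+O(G_N).
\end{equation}
It rests on a general path integral argument, and it implies that bulk and boundary relative entropies agree \cite{JLMS}.

Evaluating the terms of \eqref{FLM} in a quantum state is a separate problem. For a scalar particle at rest in $AdS_3$ this was done in \cite{BIL}. Later work treated local quenches \cite{ALP}, descendants and their superpositions \cite{CDDM}, fields with spin \cite{spin}, and part of the next order in $G_N$ \cite{BCE}. For a scalar of general mass, the bulk entropy in these checks is known only in a short distance expansion. The obstacle is that the $q$-th R\'enyi entropy is a sum over all Wick pairings of $2q$ operators, which has been continued in $q$ only for operators of dimension one \cite{CEL,BCE}.

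Driven CFTs \cite{WW,Fan} provide time dependent states in which to study \eqref{FLM}. Dey, Dutta and Ezhuthachan \cite{DDE} considered
\begin{equation}\label{state}
\begin{gathered}
|\Psi\rangle=e^{-itH_0}e^{-i\tau H_{eff}}|h,h\rangle,\qquad H_0=L_0+\bar L_0,\\
H_{eff}=\alpha L_0+\beta(L_1+L_{-1})+\alpha'\bar L_0+\beta'(\bar L_1+\bar L_{-1}),
\end{gathered}
\end{equation}
where $\tau=nT$ is the stroboscopic time. They checked \eqref{FLM} for $\alpha=\alpha'=\beta'=0$ and small $\beta\tau$, to second order in the short distance expansion. The dynamical phases, however, are distinguished at large $\tau$. There the expansion fails for any interval that contains an energy peak, however short the interval is.

In this paper we remove these restrictions. We take $\Delta=2h>1$, as in the bulk computation of \cite{DDE}, and send $c\to\infty$ at fixed $\Delta$ and $\tau$. The results are the following.
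\begin{enumerate}
\item Equation \eqref{FLM} holds exactly for all drive parameters, intervals and times. The area term is given in \eqref{area}.
\item Let $\eps$ be the eigenvalue of the two-sided vacuum modular Hamiltonian, $p$ the probability that $\eps>0$, and $\nu$ the mean of $e^{-|\eps|/2}$. In every one-particle state of finite modular energy,
\begin{equation}\label{introbound}
1-\log3\le\delta S_{bulk}\le1,\qquad |\delta S_{bulk}-H(p)|\le5\sqrt\nu,
\end{equation}
where $H(p)=-p\log p-(1-p)\log(1-p)$.
\item In the state \eqref{state}, $\nu\to0$ at late times for generic intervals in the heating phase and on the phase boundary. This gives the closed formula \eqref{late} for the entropy, with an error that tends to zero. At large $\Delta$, $\nu$ is small in all phases and for all intervals.
\end{enumerate}
Formula \eqref{late} also changes one conclusion suggested by \cite{DDE}. The growth found there for a holomorphic drive is a transient, and the entropy tends to a finite limit.

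Several ingredients come from earlier work. Moving a static particle by an isometry is the method of \cite{NNT,ALP}. The area identity that we verify is an instance of the general first law relation \cite{SVR,JLMS}, and the identification of bulk and boundary algebras is standard \cite{Morrison,LL}. Fr\"ob and Sangaletti \cite{FS} bounded the relative entropy of one-particle states from above by a noncommutative $L^4$ norm. We use the same norm, but deform the state along the interpolation and prove a matching lower bound. These two steps make the estimate asymptotically exact. Binary entropies are known for particle states in the large volume limit \cite{CDDS}, and a bound by $\log2$ is known for the second R\'enyi entropy of photon-added and photon-subtracted Gaussian states \cite{ZJTW}. We are not aware of an earlier version of \eqref{introbound} or \eqref{late}.

Section \ref{sec:cft} contains the CFT computation and its application to the three phases. Section \ref{sec:bulk} contains the bulk computation, and section \ref{sec:disc} discusses what remains open. Appendices \ref{app:drive}--\ref{app:late} give the details, including the proofs of the bounds. Appendix \ref{app:compare} compares with known limits.

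\section{Entanglement entropy of driven states in CFT}\label{sec:cft}

The CFT lives on a circle of length $2\pi$. The interval $A$ is $|\varphi-\varphi_0|<\pi x$, with any $0<x<1$. Let $\rho$ and $\sigma$ be the reduced density matrices of $|\Psi\rangle$ and of the vacuum, and let $K_A=-\log\sigma$. Then
\begin{equation}\label{split}
\delta S=\Suni-\Srel,\qquad \Suni=\delta\langle K_A\rangle,\qquad \Srel=\Tr\rho(\log\rho-\log\sigma).
\end{equation}
Both terms are UV finite, and \eqref{split} defines $\delta S$ in the continuum \cite{Casini}. The dynamical part $S^{dyn}$ of \cite{ALP,DDE} is $-\Srel$.

Our one dynamical input is large $c$ factorization, as in \cite{BIL,ALP,DDE}: at order $c^0$, $\Srel$ is that of the generalized free field generated by the primary $\mathcal O$.

\subsection{Modular Hamiltonian method}

The operator $K_A$ is a local integral of the stress tensor \cite{CHM}. The two-sided operator $K=K_A-K_{\bar A}$ is a conformal generator. At time $t$ it is $K=K_L+K_R$, with
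\begin{equation}\label{KL}
K_L=\frac{2\pi}{\sin\pi x}\Big[\tfrac12\big(e^{-i\theta}L_1+e^{i\theta}L_{-1}\big)-\cos\pi x\,L_0\Big],\qquad\theta=t+\varphi_0 .
\end{equation}
For $K_R$ one uses $\bar L_m$ and $\bar\theta=t-\varphi_0$.

The drive leaves the vacuum invariant and maps causal diamonds to causal diamonds. So $\delta S$ equals the vacuum-subtracted entropy of the undriven primary on a boosted interval, whose null lengths we call $2a$ and $2b$, with $0<a,b<\pi$. In appendix \ref{app:drive} we find
\begin{equation}\label{u}
u\equiv-\cot a=-\frac{(1+4\beta^2F)\cos\pi x+2\alpha\beta F\cos\theta+2\beta F'\sin\theta}{\sin\pi x},
\qquad F(\tau)=\frac{\cosh\kappa\tau-1}{\kappa^2},
\end{equation}
where $\kappa^2=4\beta^2-\alpha^2$. The same formula with $(\alpha',\beta',\bar\theta)$ gives $v\equiv-\cot b$. The heating phase, phase boundary and non-heating phase have $\kappa^2>0$, $\kappa^2=0$ and $\kappa^2<0$.

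The primary has uniform energy density. Its left movers contribute $h\int_{-a}^a d\varphi\,(\cos\varphi-\cos a)/\sin a$ to $\Suni$, so
\begin{equation}\label{uni}
\Suni=\Delta\,(2-a\cot a-b\cot b).
\end{equation}

Conformal symmetry also fixes the full probability density $\mu(\eps)$ of the eigenvalue $\eps$ of $K$ in the state $|\Psi\rangle$. We write $\E$ for averages over $\mu$. Appendix \ref{app:drive} gives
\begin{equation}\label{chi}
\chi(\zeta)\equiv\E\,e^{i\zeta\eps/\pi}
=\big[(\cosh\zeta-iu\sinh\zeta)(\cosh\zeta-iv\sinh\zeta)\big]^{-\Delta}.
\end{equation}
With $\eps_\pm=\max(\pm\eps,0)$, we will need four averages:
\begin{equation}\label{averages}
p=\mathrm{Prob}(\eps>0),\qquad \nu=\E\,e^{-|\eps|/2},\qquad
\eta=\E\frac{|\eps|}{e^{|\eps|}-1},\qquad
W=\E\frac{\eps}{1-e^{-\eps}}=\E\,\eps_++\eta .
\end{equation}
They satisfy $0\le\eta\le\nu\le1$.

Fourier inversion gives $\mu\le\frac1{2\pi^2}\int d\zeta\,|\chi|$. Moreover $|\cosh\zeta-iu\sinh\zeta|^2\ge1+\zeta^2/\sin^2a$, and similarly for $v$. Since $\nu\le4\sup\mu$, we obtain
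\begin{equation}\label{nu}
\nu\le\frac{2C_\Delta}{\pi^2}\min(\sin a,\sin b),\qquad
C_\Delta=\int_{-\infty}^\infty\frac{d\zeta}{(1+\zeta^2)^{\Delta/2}}=\frac{\sqrt\pi\,\Gamma(\frac{\Delta-1}2)}{\Gamma(\frac\Delta2)} .
\end{equation}
Thus $\nu$ is small as soon as one of $|u|$, $|v|$ or $\Delta$ is large. It replaces the interval size as our small parameter.

\subsection{Bounds on the dynamical part}\label{sec:bounds}

In place of the replica trick we use two inequalities, proved in appendix \ref{app:bounds}. The first holds for any pure state in any theory. For $0<\lambda<1$,
\begin{equation}\label{lower}
\Srel\ \ge\ \E\log\big(1-\lambda+\lambda e^{\eps}\big).
\end{equation}
The endpoints $\lambda=0$ and $\lambda=1$ express positivity of relative entropy on $A$ and on $\bar A$. Intermediate values give a stronger bound when $\eps$ takes large values of both signs.

The second holds for any one-particle state of a free or generalized free boson. Let $w(\eps)$ be a positive function with $w$ and $1/w$ bounded. Then
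\begin{equation}\label{upper}
\Srel\ \le\ \E\,\eps_+-2\,\E\log w+\log\big(Z_1^2+Z_2^2+Z_3^2\big),
\end{equation}
where
\begin{equation}\label{Z}
Z_1=\E\big[we^{-\eps_-/2}\big],\quad Z_2=\E\big[we^{-\eps_+/2}\big],\quad
Z_3=\int d\eps\,e^{-|\eps|/4}\sqrt{w(\eps)\mu(\eps)\,w(-\eps)\mu(-\eps)} .
\end{equation}

To state the consequences, we split the entropy as
\begin{equation}\label{main}
\delta S=(\Suni-W)+B,\qquad B\equiv W-\Srel .
\end{equation}
The bracket is explicit. In section \ref{sec:bulk} it will turn out to be the area term, and $B$ the bulk entropy. Two choices of $\lambda$ and $w$, made in appendix \ref{app:choices}, give
\begin{gather}
1-\log3\ \le\ B\ \le\ 1,\label{window}\\
H(p)+\eta-\log\big(1+4\sqrt\nu+\nu\big)\ \le\ B\ \le\ H(p)+\eta .\label{sandwich}
\end{gather}
In \eqref{sandwich}, $\sqrt\nu$ may be replaced by $\nu/\sqrt{p(1-p)}$.

The upper bounds on $B$ use only \eqref{lower} and \eqref{chi}. Hence in every unitary CFT, at any central charge,
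\begin{equation}\label{universal}
\delta S\ \le\ \Suni-W+\min\{1,\ H(p)+\eta\}.
\end{equation}
By \eqref{sandwich}, a large $c$ theory saturates this bound as $\nu\to0$.

\subsection{Entanglement entropy in the three phases}\label{sec:phases}

Define
\begin{equation}
M=\max(|u|,|v|),\qquad y=\frac{|u|}{|u|+|v|},\qquad \hat a=\min(a,\pi-a),\qquad\hat b=\min(b,\pi-b).
\end{equation}
For large $M$, $\eps$ is approximately distributed as $\pi(uX_1+vX_2)$, where $X_1,X_2$ are independent Gamma variables of shape $\Delta$. Appendix \ref{app:late} controls the error in this statement. Combined with \eqref{sandwich}, it gives
\begin{equation}\label{late}
\boxed{\begin{aligned}
\delta S={}&\Theta(-uv)\Big\{\pi\Delta\big[\,|u|\,I_{1-y}(\Delta+1,\Delta)+|v|\,I_y(\Delta+1,\Delta)\big]+H\big(I_y(\Delta,\Delta)\big)\Big\}\\
&+\Delta\big(2-\hat a\cot\hat a-\hat b\cot\hat b\big)+O(M^{-1/2}).
\end{aligned}}
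\end{equation}
Here $\Theta$ is the step function and $I_y$ is the regularized incomplete beta function. The constant in the error term depends only on $\Delta$. If $uv<0$ and $y$ stays away from $0$ and $1$, the error is $O(1/M)$.

We first apply this to the drive with $\alpha'=\alpha\ge0$ and $\beta'=\beta>0$.

\paragraph{Heating phase:}
Define $e^{i\theta_*}=-(\alpha+i\kappa)/2\beta$. The left and right moving energy peaks sit at $\varphi_L=\theta_*-t$ and $\varphi_R=t-\theta_*$. From \eqref{u},
\begin{equation}\label{heating}
(u,v)=\frac{2\beta^2}{\kappa^2}e^{\kappa\tau}\,(g_L,g_R)+O(1),\qquad
g_{L,R}=\frac{\cos(\varphi_0-\varphi_{L,R})-\cos\pi x}{\sin\pi x}.
\end{equation}
The coefficient $g_{L,R}$ is positive exactly when $A$ contains the corresponding peak. Suppose that no peak lies on an endpoint of $A$.
\begin{enumerate}
\item If $A$ contains exactly one peak, then $uv<0$. The entropy is the first line of \eqref{late}, up to $O(e^{-\kappa\tau})$, and grows as $e^{\kappa\tau}$. The term $B$ tends to $H(I_{y_\infty}(\Delta,\Delta))$, with $y_\infty=|g_L|/(|g_L|+|g_R|)$.
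\item If $A$ contains both peaks or neither, then $uv>0$ and $\delta S\to0$.
\end{enumerate}
The universal term alone does not give the coefficient of the growth. For $u>0>v$ it behaves as $\pi\Delta u$, and $\Srel$ is of the same order.

\paragraph{Phase boundary:}
Here $F=\tau^2/2$ and $\theta_*=\pi$, so $(u,v)=\frac12\alpha^2\tau^2(g_L,g_R)+O(\tau)$. The same two cases occur, with growth proportional to $\tau^2$. At $t=0$ both peaks approach $\varphi=\pi$, so the entropy of a generic interval decays.

The exception is an interval that ends at $\varphi=\pi$. For $t=0$ and $\varphi_0=\pi-\pi x$ we have $u=-\alpha\tau-\cot\pi x$ and $v=\alpha\tau-\cot\pi x$. Then \eqref{late} becomes
\begin{equation}\label{critical}
\delta S=\pi\Big[\Delta-\frac{\Gamma(\Delta+\frac12)}{\sqrt\pi\,\Gamma(\Delta)}\Big]\alpha\tau+\log2+O(1/\tau).
\end{equation}

\paragraph{Non-heating phase:}
Now $u$ and $v$, and hence $\delta S$, are periodic in $\tau$ with period $2\pi/|\kappa|$. Equations \eqref{main} and \eqref{window} determine $\delta S$ within a window of width $\log3$ at all times. Since $C_\Delta=O(\Delta^{-1/2})$, equations \eqref{nu} and \eqref{sandwich} also give
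\begin{equation}\label{largeDelta}
\delta S=\Suni-W+H(p)+O(\Delta^{-1/4}).
\end{equation}
This holds uniformly in the interval, the time and the drive parameters, in all three phases.

\subsubsection{The holomorphic drive}

Let $\alpha'=\beta'=0$ and $\kappa^2>0$. This includes the state used in the bulk computation of \cite{DDE}. Now $v=-\cot\pi x$ stays fixed while $|u|\to\infty$. Taking $y\to1$ in \eqref{late}, we find
\begin{equation}\label{holo}
\lim_{\tau\to\infty}\delta S=
\begin{cases}
\Delta\,[\,1+\pi(1-x)\cot\pi x\,], & \varphi_L\text{ inside }A,\\[2pt]
\Delta\,[\,1-\pi x\cot\pi x\,], & \varphi_L\text{ inside }\bar A .
\end{cases}
\end{equation}
For a short interval around the peak, the entropy saturates near $\Delta/x$. The term $\Suni$ does diverge, but $\Srel$ cancels the divergence.

Purity shows why this must happen. The entropy of $A$ equals that of $\bar A$, which is bounded by the modular energy of $\bar A$. That energy stays finite because $\bar A$ contains no peak.

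\section{Entanglement entropy in the bulk}\label{sec:bulk}

The bulk theory is Einstein gravity with a minimally coupled real scalar of mass squared $\Delta(\Delta-2)$, in units where the $AdS_3$ radius is one. The primary is the one-particle state with wavefunction $e^{-i\Delta t}(1+r^2)^{-\Delta/2}/\sqrt{2\pi}$. We compute the two terms on the right of \eqref{FLM} separately.

\subsection{Backreacted geometry}

Put $Y=1+r^2$. In the primary state, the energy density and radial pressure are $\varrho=\Delta(\Delta-1)Y^{-\Delta}/\pi$ and $P=\Delta Y^{-\Delta}/\pi$. For the metric $-N^2f\,dt^2+dr^2/f+r^2d\varphi^2$, Einstein's equations at first order are
\begin{equation}
(Y-f)'=16\pi G_N\,r\varrho,\qquad(\log N)'=8\pi G_N\,r(\varrho+P)/Y .
\end{equation}
The solution that is smooth at the origin and has $N\to1$ at infinity is that of \cite{BIL}:
\begin{equation}\label{metric}
\delta g_{tt}=8G_N\Delta,\qquad\delta g_{rr}=8G_N\Delta\,\frac{1-Y^{1-\Delta}}{Y^2}.
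\end{equation}

The drive acts as an isometry of $AdS_3$. The image of \eqref{metric} under this isometry solves the linearized equations sourced by $|\Psi\rangle$, and has the boundary stress tensor of $|\Psi\rangle$. Three dimensional gravity has no local modes, so these data fix the perturbation up to gauge. We may therefore keep the metric \eqref{metric} and move the interval instead. Its endpoints are then separated by $a+b$ in $\varphi$ and by $a-b$ in $t$. No sum over descendants is needed.

\subsection{Perturbed area}

Let $P_\pm=(\cos t_\pm,\sin t_\pm;\cos\varphi_\pm,\sin\varphi_\pm)$ be the endpoints in embedding space. The unperturbed geodesic is $(e^sP_++e^{-s}P_-)/\sqrt{4\sin a\sin b}$, where $s$ is proper length. Along it,
\begin{equation}\label{geodesic}
Y=\frac{\cosh2s+\cos(a-b)}{2\sin a\sin b},\qquad
r^2=\frac{\cosh2s+\cos(a+b)}{2\sin a\sin b},\qquad
Y\dot t=E\equiv\frac{\sin(a-b)}{2\sin a\sin b}.
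\end{equation}
The displacement of the geodesic does not change its length at first order. The shift of the Fefferman-Graham cutoff does not contribute either, since it is of relative order $r^{-2}$. Hence
\begin{equation}\label{areaint}
\frac{\delta\mathrm{Area}}{4G_N}=\frac1{8G_N}\int ds\,\big(\delta g_{tt}\dot t^2+\delta g_{rr}\dot r^2\big)
=\Delta\int ds\,\frac{E^2+\dot r^2}{Y^2}-\Delta\int ds\,\frac{\dot r^2}{Y^{\Delta+1}} .
\end{equation}

Take $a+b<\pi$. In appendix \ref{app:area} we show that the first term equals $\Suni$, and that the second equals the average $W$ of \eqref{averages}. Explicitly,
\begin{equation}\label{area}
\begin{gathered}
\frac{\delta\mathrm{Area}}{4G_N}=\Delta(2-a\cot a-b\cot b)-W,\\
W=\frac12\int_{-\infty}^\infty ds\,\Big[\frac{2\sin a\sin b}{\cosh2s+\cos(a-b)}\Big]^\Delta\re\,\sech^2\Big(s+i\,\frac{a+b}2\Big).
\end{gathered}
\end{equation}

The first line of \eqref{area} holds for all $a,b$, with $W$ defined by \eqref{averages}. To see this, pass to the complementary interval, $(a,b)\to(\pi-a,\pi-b)$. The geodesic is unchanged, and $\eps\to-\eps$. Both $\Suni$ and $W$ decrease by $\E\,\eps=\pi\Delta(u+v)$, so their difference is unchanged. The case $a+b=\pi$ follows by continuity.

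\subsection{Bulk entanglement entropy}

The entanglement wedge of $A$ is an AdS-Rindler wedge. As in \eqref{split}, we write $\delta S_{bulk}=\delta\langle K_\Sigma\rangle-\Srel^{bulk}$, where $K_\Sigma=2\pi\sum_{\omega,k}\omega\,b^\dagger_{\omega,k}b_{\omega,k}$ is built from the Rindler oscillators of that wedge.

\subsubsection*{Modular energy}
The bulk one-particle space is the representation $(h,h)$ of the isometry group, and the two-sided Rindler Hamiltonian is the generator $K/2\pi$. So $\eps$, which is $2\pi$ times the boost energy of the particle, has the distribution \eqref{chi}. This is all we need to know about the Bogoliubov coefficients.

A component with $\eps>0$ is proportional to $b^\dagger_{\omega,k}|0\rangle$, with $2\pi\omega=\eps$. Since the vacuum is thermal, it raises the mean occupation of that mode by $1/(1-e^{-\eps})$. A component with $\eps<0$ is proportional to $b_{\omega,k}|0\rangle$, with $2\pi\omega=|\eps|$, and raises the occupation by $1/(e^{|\eps|}-1)$. There are no cross terms, because $K_\Sigma$ conserves the boost energy and $k$. Therefore
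\begin{equation}\label{Kbulk}
\delta\langle K_\Sigma\rangle=\E\frac{\eps}{1-e^{-\eps}}=W .
\end{equation}

\subsubsection*{Relative entropy}
The generalized free field $\mathcal O$ is the boundary value of the bulk field and acts on the same Fock space. Its Fourier modes in the diamond of $A$ are the operators $b_{\omega,k}$ and $b^\dagger_{\omega,k}$ multiplied by nonzero constants. The two fields therefore generate the same algebra \cite{Morrison,LL}. The vacuum and $|\Psi\rangle$ are the same vectors in both descriptions, so $\Srel^{bulk}=\Srel$, as anticipated in \cite{JLMS}. With \eqref{Kbulk} this gives
\begin{equation}\label{Sbulk}
\delta S_{bulk}=W-\Srel=B .
\end{equation}
The proofs of \eqref{window} and \eqref{sandwich} apply directly to any one-particle state of the bulk field with finite $W$. Since $\eta\le\nu\le1$, they imply \eqref{introbound}.

\subsection*{Holographic entanglement entropy}

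Adding \eqref{area} and \eqref{Sbulk}, we obtain
\begin{equation}\label{check}
\frac{\delta\mathrm{Area}}{4G_N}+\delta S_{bulk}=\Suni-\Srel=\delta S .
\end{equation}
This is the FLM formula for all $x,\varphi_0,t,\tau$ and all drive parameters. The cancellation of $W$ between the two terms is the exact form of the cancellation seen at order $x^{4h}$ in \cite{BIL,DDE}.

The late time formula \eqref{late} now has a bulk interpretation. All unbounded growth comes from the area. The bulk entropy tends to the entropy of a two-outcome measurement, which asks whether the particle belongs to the wedge of $A$ or to that of $\bar A$.

\paragraph{Arbitrary drive protocols:}
The explicit form of $H_{eff}$ entered only through \eqref{u}. Any time dependent drive in $sl(2,\mathbb R)\times sl(2,\mathbb R)$, periodic or not, produces some pair $(a,b)$. Equations \eqref{main}--\eqref{universal}, \eqref{late} and \eqref{check} then hold unchanged.

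\paragraph{Arbitrary descendants:}
The quantities $\delta\mathrm{Area}$, $\Suni$ and $W$ are expectation values of fixed operators on the one-particle space. We have verified the linear relation between them in all coherent states $e^{\xi L_{-1}+\xi'\bar L_{-1}}|h,h\rangle$ with $|\xi|,|\xi'|<1$. Differentiating at the origin in $\xi,\xi'$ and their conjugates gives the same relation for all matrix elements between global descendants. Since \eqref{Sbulk} holds in any one-particle state, \eqref{check} holds for every finite superposition of such descendants. This extends the checks of \cite{CDDM} to all levels and all interval sizes.

\section{Discussion}\label{sec:disc}

We have verified the FLM formula for driven primary states without a short distance expansion, and found their late time entropy up to terms that vanish. The main step was to bound the relative entropy from both sides using the distribution of the boost energy, which symmetry fixes. The proofs of these bounds do not use the spacetime dimension or conformal invariance. They apply, for example, to a one-particle state of a free scalar in a flat Rindler wedge.

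We have not found a closed form for $\delta S_{bulk}$ when $\Delta$, $u$ and $v$ are all of order one. In that regime \eqref{check} is exact, but the value of the entropy is only bracketed. We also do not claim that the constants in \eqref{window} are optimal. By \eqref{critical}, the upper constant cannot be lowered below $\log2$. The result of \cite{ZJTW} for the second R\'enyi entropy suggests that $\log2$ may be the optimal value.

Finally, we took $c\to\infty$ before $\tau\to\infty$. At finite $c$ we expect \eqref{late} to hold while $\Delta M\ll c$. In the heating phase this allows $\tau$ up to about $\kappa^{-1}\log c$. A similar breakdown of the large $c$ expansion is known for local quenches \cite{CNT}. Later times should require nonlinear backreaction, as for heavy operators \cite{ABGH,CG}, and we have not treated them. The inequality \eqref{universal} remains valid there.

\appendix

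\section{Details of the $sl(2,\mathbb R)$ drive}\label{app:drive}

During the drive, the Heisenberg equations give
\begin{equation}
\partial_\tau\langle L_0\rangle=-2\beta\im\langle L_1\rangle,\qquad
\partial_\tau\langle L_1\rangle=-i\alpha\langle L_1\rangle-2i\beta\langle L_0\rangle .
\end{equation}
Since $F''=1+\kappa^2F$, the solution that starts from the primary is
\begin{equation}\label{Lsol}
\langle L_0\rangle=h(1+4\beta^2F),\qquad\langle L_1\rangle=-2h\beta(\alpha F+iF').
\end{equation}
Conjugation by the drive turns $K_L$ into the generator \eqref{KL} of the boosted interval, with $\pi x$ replaced by $a$. The expectation value of that generator in the primary is $-2\pi h\cot a$. Equating this with \eqref{KL} evaluated on \eqref{Lsol} gives \eqref{u}.

The conjugated generator has the form $2\pi X$, with $X=uL_0+\ell L_1+\bar\ell L_{-1}$ and $4|\ell|^2-u^2=1$. Normal ordering in the two dimensional representation gives
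\begin{equation}
e^{2i\zeta X}=e^{A_+L_{-1}}A_0^{L_0}e^{A_-L_1},\qquad A_0=(\cosh\zeta-iu\sinh\zeta)^{-2}.
\end{equation}
Its expectation value in the primary is $A_0^h$. Multiplying the two chiralities gives \eqref{chi}.

\section{Proof of the entropy bounds}\label{app:bounds}

We represent a vector $\psi$ as a matrix, with the algebra of the region acting from the left. Its reduced density matrix is $\psi\psi^\dagger$ and its norm is the Hilbert-Schmidt norm. The vacuum is $\sigma^{1/2}$, and
\begin{equation}
e^{-zK}\psi=\sigma^z\psi\,\sigma^{-z},\qquad J\psi=\psi^\dagger,\qquad JKJ=-K .
\end{equation}
In the continuum these symbols are read in Haagerup's $L^q$ spaces, where the polar decomposition, H\"older's inequality and cyclicity of the trace hold in the same form \cite{Kosaki}. Then $\Srel$ is Araki's relative entropy, and no regulator is needed.

\subsection{The lower bound \eqref{lower}}

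Write the polar decomposition $\Psi=V|\Psi|$, and define
\begin{equation}
\xi_z=\sigma^{z/2}\,V|\Psi|^{1-z},\qquad0\le\re z\le1 .
\end{equation}
This is the power $z/2$ of the relative modular operator applied to $\Psi$. It is analytic in the strip and continuous up to the edges. H\"older's inequality gives $\|\xi_z\|\le1$.

Let $m=1-\lambda+\lambda e^K$ and $m_N=\min(m,N)$. On the line $z=1+i\gamma$ we have $\xi_z=\sigma^{1/2}U$, where $U=\sigma^{i\gamma/2}V|\Psi|^{-i\gamma}$ has operator norm at most one. Also $e^{K/2}\xi_z=U\sigma^{1/2}$. Therefore
\begin{equation}
\|m_N^{z/2}\xi_z\|^2\le(1-\lambda)\|\sigma^{1/2}U\|^2+\lambda\|U\sigma^{1/2}\|^2\le1 .
\end{equation}
On the line $\re z=0$ the same bound holds, because $m_N^{z/2}$ is unitary there. The function $m_N^{z/2}\xi_z$ is bounded and analytic, so the three lines theorem extends the bound to the strip.

For real $0<s<1$ we now have
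\begin{equation}
e^{-s\Srel/2}\le\Tr\sigma^{s/2}\rho^{1-s/2}=\langle\Psi,\xi_s\rangle
=\langle m_N^{-s/2}\Psi,\ m_N^{s/2}\xi_s\rangle\le\langle\Psi,m_N^{-s}\Psi\rangle^{1/2}.
\end{equation}
The first step is Jensen's inequality for the spectral measure of the relative modular operator. Taking logarithms and sending $s\to0$ gives $\Srel\ge\langle\Psi,(\log m_N)\Psi\rangle$. Monotone convergence as $N\to\infty$ proves \eqref{lower}.

\subsection{The upper bound \eqref{upper}}

For $q\ge2$, define $\|\psi\|_{(q)}=\big(\Tr|\sigma^{1/q-1/2}\psi|^q\big)^{1/q}$. These are the Araki-Masuda norms \cite{AM}, and $\|\psi\|_{(2)}=\|\psi\|$. Fix $0<\vartheta<1$ and set $1/q=1/2-\vartheta/4$. We use three known facts.
\begin{enumerate}
\item[(i)] For a unit vector $\psi$, $\Srel\le(4/\vartheta)\log\|\psi\|_{(q)}$. The right side is the sandwiched R\'enyi divergence of order $q/2$ \cite{BST}.
\item[(ii)] If $\psi_z$ is bounded and continuous on $0\le\re z\le1$ in the norm $\|\cdot\|_{(4)}$, and analytic inside, then \cite{Kosaki}
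\[
\|\psi_\vartheta\|_{(q)}\le\sup_\gamma\|\psi_{i\gamma}\|^{1-\vartheta}\ \sup_\gamma\|\psi_{1+i\gamma}\|_{(4)}^\vartheta .
\]
\item[(iii)] $\Srel$ is lower semicontinuous under norm convergence of the state \cite{Araki}.
\end{enumerate}

We first evaluate the norm $\|\cdot\|_{(4)}$ by Wick's theorem, as in \cite{FS}. Let $f$ be a one-particle vector with bounded spectral support for $K$. The operator
\[
\Phi=a^\dagger(e^{K/4}f)+a(Je^{-K/4}f)
\]
is a complex linear combination of smeared fields in the region, and $f=e^{-K/4}\Phi|0\rangle=\sigma^{1/4}\Phi\sigma^{1/4}$. Hence
\[
\|f\|_{(4)}^4=\Tr\big(\sigma^{1/4}\Phi^\dagger\Phi\sigma^{1/4}\big)^2=\big\|e^{-K/4}\Phi^\dagger\Phi|0\rangle\big\|^2 .
\]
The vector on the right equals $\langle f,e^{K/2}f\rangle|0\rangle+a^\dagger(Jf)a^\dagger(f)|0\rangle$. Taking its norm,
\begin{equation}\label{L4}
\|f\|_{(4)}^4=\langle f,e^{K/2}f\rangle^2+\langle f,f\rangle^2+|\langle Jf,f\rangle|^2 .
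\end{equation}
The antiunitary $J$ exchanges the eigenvalues $\eps$ and $-\eps$. So if $f$ has spectral density $\mu_f$, the Cauchy-Schwarz inequality at each $\eps$ gives
\begin{equation}\label{Jbound}
|\langle Jf,f\rangle|\le\int d\eps\,\sqrt{\mu_f(\eps)\mu_f(-\eps)} .
\end{equation}

Now suppose that $\Psi$ has bounded spectral support. Put $g(\eps)=w(\eps)e^{-\eps_+/2}$ and $\psi_z=g(K)^{(z-\vartheta)/2}\Psi$, so that $\psi_\vartheta=\Psi$. By \eqref{L4}, the norms $\|\cdot\|$ and $\|\cdot\|_{(4)}$ are equivalent on one-particle vectors of fixed bounded support, so (ii) applies.

The spectral density of $\psi_z$ is $g^{-\vartheta}\mu$ on the left edge of the strip and $g^{1-\vartheta}\mu$ on the right edge. Facts (i) and (ii) give
\begin{equation}
\Srel\le\frac{2(1-\vartheta)}\vartheta\log\E\,g^{-\vartheta}+\log\sup_\gamma\|\psi_{1+i\gamma}\|^4_{(4)} .
\end{equation}
As $\vartheta\to0$, the first term tends to $-2\,\E\log g=\E\,\eps_+-2\,\E\log w$. By \eqref{L4} and \eqref{Jbound}, the second term is at most $\log(Z_1^2+Z_2^2+Z_3^2)$ in the limit. This is \eqref{upper}.

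For general $\Psi$, project onto $|\eps|\le\Lambda$, normalize, and let $\Lambda\to\infty$. The right side of \eqref{upper} converges by dominated convergence, and (iii) completes the proof.

\subsection{Choice of $\lambda$ and $w$}\label{app:choices}

\paragraph{Proof of \eqref{sandwich}:}
Write $\bar p=1-p$ and assume $0<p<1$. If $p$ is $0$ or $1$, one lets $\lambda\to p$ and drops the terms belonging to the empty half line.

Take $\lambda=p$. The logarithm in \eqref{lower} is at least $\eps+\log p$ for $\eps>0$, and at least $\log\bar p$ for $\eps<0$. Hence $\Srel\ge\E\,\eps_+-H(p)$, which is the upper bound on $B$.

For the other direction, take $w=p^{-1/2}$ for $\eps>0$ and $w=\bar p^{\,-1/2}$ for $\eps<0$. Then $2\,\E\log w=H(p)$. Let $\nu_+\le p$ and $\nu_-\le\bar p$ be the contributions of the two half lines to $\nu$, and set $D=(\nu_+\bar p+\nu_-p)/\sqrt{p\bar p}$. Using Cauchy-Schwarz for $Z_3$, we find
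\begin{equation}
Z_1=\sqrt p+\frac{\nu_-}{\sqrt{\bar p}},\qquad Z_2=\sqrt{\bar p}+\frac{\nu_+}{\sqrt p},\qquad
Z_3^2\le\frac{4\min(\nu_+\bar p,\ \nu_-p)}{\sqrt{p\bar p}}\le2D .
\end{equation}
So $Z_1^2+Z_2^2+Z_3^2\le1+4D+\nu$. Finally, $D\le\sqrt{\nu_+\bar p}+\sqrt{\nu_-p}\le\sqrt\nu$, and also $D\le\nu/\sqrt{p\bar p}$.

\paragraph{Proof of \eqref{window}:}
Put $s=\eps/2$, so that $W=\E[s+s\coth s]$. The choice $\lambda=\frac12$ gives
\begin{equation}
B\le\E\,[\,s\coth s-\log\cosh s\,].
\end{equation}
The function in brackets is even, and its derivative $(\tanh s-s)/\sinh^2s$ is negative for $s>0$. It decreases from $1$ to $\log2$, so $B\le1$.

For the lower bound, take $w$ even. For $\eps>0$, set $\varpi=e^{-s}$ and $j=\mu(\eps)/[\mu(\eps)+\mu(-\eps)]$. Then $(Z_1,Z_2,Z_3)$ is the integral over $\eps>0$ of $w(\eps)[\mu(\eps)+\mu(-\eps)]$ times the vector
\[
\Big(j+(1-j)\varpi,\ \ j\varpi+1-j,\ \ 2\sqrt{j(1-j)\varpi}\Big).
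\]
The squared length of this vector is $1+\varpi^2+j(1-j)[4\varpi-2(1-\varpi)^2]$. Since $0\le j(1-j)\le\frac14$, it is at most
\[
Q(\eps)\equiv e^{-|s|}\max\{2\cosh s,\ 2+\cosh s\}.
\]
Choose $w=Q^{-1/2}$. The triangle inequality gives $Z_1^2+Z_2^2+Z_3^2\le1$, and so
\begin{equation}
B\ge\E\big[\,s\coth s-\log\max\{2\cosh s,\ 2+\cosh s\}\big].
\end{equation}
We have just seen that $s\coth s-\log(2\cosh s)\ge0$. For the other branch, $s\le\sinh s$ implies, for $s>0$,
\[
(s\coth s)'=\frac{\sinh s\cosh s-s}{\sinh^2s}\ge\frac{\sinh s}{1+\cosh s}\ge\frac{\sinh s}{2+\cosh s}.
\]
Thus $s\coth s-\log(2+\cosh s)$ is smallest at $s=0$, where it equals $1-\log3$.

\section{Details: perturbed area}\label{app:area}

Throughout, $a+b<\pi$.

\paragraph{First term of \eqref{areaint}:}
Let $C=\cosh2s$ and $c_\pm=\cos(a\pm b)$. From \eqref{geodesic} and $\dot r=\dot Y/2r$,
\begin{equation}
\frac{E^2+\dot r^2}{Y^2}=\frac{2(1-c_-^2)}{(C+c_-)^2}
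+\frac1{c_--c_+}\Big[\frac{1+c_-^2-2c_-c_+}{C+c_-}-\frac{1-c_+^2}{C+c_+}\Big].
\end{equation}
For $|\gamma|<\pi$ we have
\[
\int_{-\infty}^\infty\frac{ds}{C+\cos\gamma}=\frac\gamma{\sin\gamma},\qquad
\int_{-\infty}^\infty\frac{ds}{(C+\cos\gamma)^2}=\frac{1-\gamma\cot\gamma}{\sin^2\gamma}.
\]
It follows that
\begin{equation}\label{firstint}
\int ds\,\frac{E^2+\dot r^2}{Y^2}=2+\frac{(a-b)\sin(a-b)-(a+b)\sin(a+b)}{2\sin a\sin b}=2-a\cot a-b\cot b .
\end{equation}

\paragraph{Second term of \eqref{areaint}:}
Equation \eqref{geodesic} gives $\dot Y/4r^2=\frac12\re\tanh\big(s+i\frac{a+b}2\big)$. Integrating by parts,
\begin{equation}\label{secondint}
\Delta\int ds\,\frac{\dot r^2}{Y^{\Delta+1}}=-\int ds\,\frac{\dot Y}{4r^2}\,\frac{dY^{-\Delta}}{ds}
=\frac12\int ds\,Y^{-\Delta}\re\,\sech^2\Big(s+i\,\frac{a+b}2\Big).
\end{equation}
To compare with $W$, we use the representation
\begin{equation}\label{contour}
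\frac\eps{1-e^{-\eps}}=-\frac12\int\frac{d\zeta}{\sinh^2\zeta}\,e^{i\zeta\eps/\pi},
\qquad\text{so that}\qquad
W=-\frac12\int\frac{d\zeta}{\sinh^2\zeta}\,\chi(\zeta).
\end{equation}
The first formula holds on any horizontal line with $-\pi<\im\zeta<0$. On the line $\im\zeta=-\pi/2$ it is the Fourier transform of $\sech^2s$. For the second formula, write \eqref{chi} as
\[
\chi(\zeta)=\Big[\frac{\sin a\,\sin b}{\sin(a+i\zeta)\sin(b+i\zeta)}\Big]^\Delta .
\]
This shows that the average converges for $-\min(\pi-a,\pi-b)<\im\zeta<0$.

The line $\zeta=s-\frac i2(\pi-a-b)$ lies in this strip. On it,
\[
\sin(a+i\zeta)\sin(b+i\zeta)=\tfrac12\big[\cosh2s+\cos(a-b)\big],\qquad
\sinh^2\zeta=-\cosh^2\Big(s+i\,\frac{a+b}2\Big).
\]
Hence $\chi=Y^{-\Delta}$ on this line, and \eqref{contour} coincides with \eqref{secondint}.

\section{Details: late time limit}\label{app:late}

Let $X_1,X_2$ be independent, with density $X^{\Delta-1}e^{-X}/\Gamma(\Delta)$, and put $\tilde\eps=\pi(uX_1+vX_2)$. Its characteristic function satisfies
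\[
\tilde\chi(z)=\E\,e^{iz\tilde\eps/\pi}=[(1-iuz)(1-ivz)]^{-\Delta},\qquad\int_{-\infty}^\infty dz\,|\tilde\chi|\le C_\Delta/M .
\]
With $z=\tanh\zeta$, we have $\chi(\zeta)=(1-z^2)^\Delta\tilde\chi(z)$ and $d\zeta/\sinh^2\zeta=dz/z^2$.

By residues, $\E\,\tilde\eps_+=-\frac12\int dz\,\tilde\chi(z)/(z-i0)^2$. Move the contour in \eqref{contour} to just below the real axis and subtract. This gives
\begin{equation}\label{Wlate}
|W-\E\,\tilde\eps_+|=\frac12\Big|\int dz\,\frac{1-(1-z^2)_+^\Delta}{z^2}\,\tilde\chi(z)\Big|\le\frac{\Delta C_\Delta}{2M},
\end{equation}
because the fraction lies between $0$ and $\Delta$.

Next, $p=\frac12+\frac1\pi\int_0^\infty\im\chi(\zeta)\,d\zeta/\zeta$, and the same formula with $\tilde\chi$ gives $\tilde p=\mathrm{Prob}(\tilde\eps>0)$. Therefore
\begin{equation}
p-\tilde p=\frac1\pi\int_0^\infty dz\,\im\tilde\chi(z)\Big[\Theta(1-z)\frac{(1-z^2)^{\Delta-1}}{\artanh z}-\frac1z\Big]=O(1/M),
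\end{equation}
because the bracket is bounded. It follows that $H(p)-H(\tilde p)=O(M^{-1}\log M)$.

By \eqref{nu}, $\eta\le\nu=O(1/M)$. Equations \eqref{main}, \eqref{sandwich} and \eqref{Wlate} now give
\begin{equation}\label{lateraw}
\delta S=\Suni-\E\,\tilde\eps_++H(\tilde p)+O(M^{-1/2}).
\end{equation}
If $\tilde p$ stays away from $0$ and $1$, the remark after \eqref{sandwich} improves the error to $O(1/M)$.

It remains to evaluate these terms. We can rewrite \eqref{uni} as
\[
\Suni=\Delta(2-\hat a\cot\hat a-\hat b\cot\hat b)+\pi\Delta(u_++v_+),\qquad u_+=\max(u,0),\quad v_+=\max(v,0).
\]
If $uv\ge0$, the last term equals $\E\,\tilde\eps_+$, and $H(\tilde p)=0$. If $uv<0$, then
\begin{equation}\label{min}
\pi\Delta(u_++v_+)-\E\,\tilde\eps_+=\pi\,\E\min\big(|u|X_1,\ |v|X_2\big).
\end{equation}
The ratio $X_2/(X_1+X_2)$ has a beta distribution, so $\mathrm{Prob}(|v|X_2<|u|X_1)=I_y(\Delta,\Delta)$. This probability is $\tilde p$ or $1-\tilde p$. Weighting by $X_2$ raises its shape parameter by one, which gives
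\[
\E\big[X_2\,\Theta(|u|X_1-|v|X_2)\big]=\Delta\,I_y(\Delta+1,\Delta).
\]
The term with $X_1$ is the same with $y\to1-y$. Substituting in \eqref{lateraw} proves \eqref{late}.

For \eqref{critical}, note that \eqref{min} is smooth, symmetric and homogeneous of degree one in $(|u|,|v|)$. The opposite shifts of $|u|$ and $|v|$ by $\cot\pi x$ therefore change it by $O(1/\tau)$. Finally, $\E\min(X_1,X_2)=\Delta-\Gamma(\Delta+\frac12)/(\sqrt\pi\,\Gamma(\Delta))$.

\section{Comparison with previous results}\label{app:compare}

\paragraph{Equal null lengths:}
For $a=b<\pi/2$, expanding the left side of \eqref{secondint} in $\sin^2a$ gives
\begin{equation}
W=\frac{\Gamma(\frac32)\Gamma(\Delta+1)}{\Gamma(\Delta+\frac32)}\,\sin^{2\Delta}\!a\ \,{}_2F_1\big(1,\Delta;\Delta+\tfrac32;\sin^2a\big).
\end{equation}
Then \eqref{area} is the area found in \cite{ALP} for intervals centered on a local quench.

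\paragraph{The drive of \cite{DDE}:}
For $\alpha=\alpha'=\beta'=0$ and $\varphi_0=\pi x$, equation \eqref{u} gives $b=\pi x$ and
\[
\cot a=\cosh(2\beta\tau)\cot\pi x+\sinh(2\beta\tau)\,\frac{\sin(t+\pi x)}{\sin\pi x}.
\]
Then \eqref{uni} is the universal term of \cite{DDE}. Their short distance expansion is an expansion in $a$ and $b$. It does not cover an interval containing the peak at late times, where $a\to\pi$.

\paragraph{Dimension one:}
The proof of \eqref{window} does not need $\Delta>1$. For $\Delta=1$ and $a=b$ we have $E=0$, so \eqref{firstint} and \eqref{secondint} give $W=\Suni$. Hence $B=\delta S$. This is the case in which the replica sum can be continued \cite{CEL}, with the result
\[
\delta S=-2\Big[\log(2\sin a)+\psi\Big(\frac1{2\sin a}\Big)+\sin a\Big],
\]
where $\psi$ is the digamma function. This ranges from $0$ to $2(\gamma_E+\log2-1)\approx0.54$, inside the window \eqref{window}.

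\end{document}
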